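# Conductance of Aharonov–Bohm Rings: From Low to High Temperature in the Exact Canonical Ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dissipative conductance of isolated rings is studied at finite temperature $T$ with the true fixed-number Gibbs distribution, non-perturbatively in the ratio of the relaxation rate $\gamma$ to the level spacing $\Delta$. In the random matrix regime the magnetoconductance changes sign with $T$ at every $\gamma$. For $\gamma\to\infty$ the weak localization term is multiplied by a universal function of $T/\Delta$, which goes from $-1$ to $+1$ and vanishes between $T=0.1\Delta$ and $4\Delta/3$. For $T\ll\Delta$ the magnetoconductance is positive below $\gamma_c\simeq2\pi[T^3/3\Delta\ln(\Delta/T)]^{1/2}$ and negative at all larger rates. For $T\gg\Delta$ it is positive at all rates, and its deviation from the grand-canonical value is found uniformly in $\gamma$. The customary Fermi–Dirac approximation is solved in closed form. It is asymptotically exact at high temperature and can err by a factor of two at low temperature.

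---

An isolated ring absorbs energy from an a.c. flux through transitions between its levels and through relaxation of their populations [1]. Kamenev, Reulet, Bouchiat and Gefen [2] found that the resulting magnetoconductance (MC) can be negative in the canonical ensemble (CE), whereas it is positive in the grand-canonical ensemble (GCE) [3]. They predicted that its sign changes with both $\gamma/\Delta$ and $T$. Arrays of such rings have since been measured at temperatures comparable to $\Delta$ [4].

The theory has followed two routes. Diagrammatic expansions [2,5] need a broadening or frequency larger than $\Delta$. Random matrix calculations, which pin the Fermi energy to a level [6–8], need $T=0$. The sign change with temperature in the discrete spectrum was obtained numerically [2,9]. Moreover, the finite-temperature treatment of Ref. [2] replaces the canonical distribution by a Fermi–Dirac (FD) function with an adjusted chemical potential. Corrections to this replacement have been expanded in $\Delta/T$ for thermodynamic quantities [10]. We know of no non-perturbative treatment of the conductance in the Gibbs ensemble at $T>0$.

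This paper supplies one. We first solve the FD scheme for all $T$, $\gamma$ and frequencies $\omega$. We then bound its difference from the Gibbs ensemble, and determine the sign of the MC at all $\gamma$ for both low and high $T$.

Two observations make this possible. After averaging over the electron number $N$, the Gibbs ensemble differs from the FD scheme in one respect only: the *mean* number of electrons is replaced by the *most probable* number. In addition, level repulsion ties the interlevel absorption to the fluctuations of the occupation numbers by an exact sum rule. The results are collected at the end.

We use the model of Ref. [2], with spinless non-interacting electrons and $\hbar=k_B=1$:

$$\partial_t\hat\rho+i[\hat H,\hat\rho]=-\gamma(\hat\rho-\hat\rho_{eq}).\tag{1}$$

Here $\hat\rho_{eq}$ is the $N$-electron Gibbs state at the instantaneous flux $\Phi$. The one-body density matrix obeys the same equation, with $\hat\rho_{eq}=\sum_an_a|a\rangle\langle a|$ and exact canonical occupations $n_a(N)$. The deviation $\hat\rho-\hat\rho_{eq}$ is driven by $-\dot\Phi\,\partial_\Phi\hat\rho_{eq}$, and linear response [1] gives the dissipative conductance

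$$g=\pi\sum_{a\ne b}\frac{n_b-n_a}{\epsilon_{ab}}|J_{ab}|^2L(\epsilon_{ab}-\omega)-\pi L(\omega)\sum_{a,b}\frac{\partial n_a}{\partial\epsilon_b}J_{aa}J_{bb}.\tag{2}$$

Here $\epsilon_{ab}=\epsilon_a-\epsilon_b$, $\hat J=-\partial_\Phi\hat H$ and $L(s)=\gamma/\pi(s^2+\gamma^2)$.

All energies are taken far below the Thouless energy, and we adopt the standard random matrix description [2,6]. The levels follow the orthogonal ensemble ($\beta=1$) at $\Phi=0$ and the unitary ensemble ($\beta=2$) near a quarter flux quantum. The $J_{ab}$ are independent of the levels, with mean square $g_0\Delta^2/\pi$, where $g_0$ is the Drude conductance. The diagonal elements vanish for $\beta=1$. For $\beta=2$ they are centered and uncorrelated, with the same mean square. From now on $\Delta=1$.

The average over $N$ involves the occupations only through $r_a=\sum_N[1-n_a(N)]$:

$$\frac{g_\beta}{g_0}=\Big\langle\sum_{b\ne a}\frac{r_a-r_b}{\epsilon_{ab}}L(\epsilon_{ab}-\omega)\Big\rangle+\delta_{\beta2}X_\beta L(\omega),\qquad X_\beta=\Big\langle\frac{\partial r_a}{\partial\epsilon_a}\Big\rangle .\tag{3}$$

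Brackets denote the average over spectra and over the level $a$, and $\|\cdot\|^2=\langle(\cdot)^2\rangle$. Note that $TX_\beta=\langle\sum_Nn_a(1-n_a)\rangle$ measures the thermal fluctuations of the occupations. At $T=0$, $r_a$ counts the levels below $a$ and $X_\beta=0$. In the GCE, $r_a$ is replaced by $\epsilon_a$ and $X_\beta=1$.

For the MC we set $\omega=0$ and define

$$\Lambda_\beta=\pi\gamma\,(g_\beta/g_0-1),\qquad D(\gamma,T)=\Lambda_2-\Lambda_1 .\tag{4}$$

The sign of the MC means the sign of $D$. The letter $C$ denotes constants independent of $\gamma$ and $T$.

**Gibbs occupations.** Consider first a finite spectrum, with canonical partition functions $Z_N$. By Newton's inequalities the addition energies $\mu_N=T\ln(Z_{N-1}/Z_N)$ increase with $N$. Let a superscript $(a)$ mean that level $a$ is deleted. The recursion $Z_N=Z_N^{(a)}+e^{-\epsilon_a/T}Z^{(a)}_{N-1}$ [11] gives

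$$n_a(N)=f(\epsilon_a-\mu_N^{(a)}),\qquad \mu_N\le\mu_N^{(a)}\le\mu_{N+1},\tag{5}$$

where $f(x)=1/(e^{x/T}+1)$. The inequalities hold because $Z_{N-1}/Z_N$ is a mediant of two consecutive ratios of the $Z^{(a)}$.

The grand-canonical probability $P(N)\propto Z_Ne^{\mu N/T}$ grows with $N$ as long as $\mu_N<\mu$. Hence the number of addition energies below $\mu$ is the most probable particle number, $N^*(\mu)$. Summing Eq. (5) over $N$, with $\varphi=-f'$, we obtain

$$r_a=\int d\mu\,\varphi(\mu-\epsilon_a)\,N^*_a(\mu),\tag{6}$$

where $N_a^*$ refers to the system without level $a$.

In the FD scheme, marked by a tilde, the mean number $\bar N(\mu)$ is uniformly distributed. Integrating $\int d\bar N\,[1-f(\epsilon_a-\mu)]$ by parts and dropping a constant $1/2$ gives

$$\tilde r_a=\int d\mu\,\varphi(\mu-\epsilon_a)\bar N_a(\mu)=\sum_{c\ne a}\int_{-\infty}^{\epsilon_{ac}}\chi(s)\,ds,\qquad\chi=\varphi*\varphi .\tag{7}$$

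In the GCE, $N$ is a sum of independent variables taking the values 0 and 1. For any such sum, the mode and the mean differ by at most one (Darroch's theorem [12]). Therefore $u_a=r_a-\tilde r_a$ satisfies, for every spectrum,

$$|u_a|\le1,\qquad|\partial u_a/\partial\epsilon_a|\le\int|\varphi'|=1/2T.\tag{8}$$

We also need the dependence of $r_a$ on the other levels. Since $\partial\mu_N/\partial\epsilon_b=n_b(N)-n_b(N-1)$,

$$w_{ab}\equiv-\frac{\partial r_a}{\partial\epsilon_b}=\sum_Nm_N\,\varphi(\mu_N^{(a)}-\epsilon_a),\qquad m_N=n^{(a)}_b(N)-n^{(a)}_b(N-1).\tag{9}$$

The $m_N$ are non-negative and add up to one. Thus $w_{ab}$ is the mean of $\varphi(\xi-\epsilon_{ab})$, where $\xi=\mu_N^{(a)}-\epsilon_b$ has probabilities $m_N$.

In any system the recursion for $Z_N$ implies $n_b(N)\le e^{(\mu_N-\epsilon_b)/T}$ and $1-n_b(N-1)\le e^{(\epsilon_b-\mu_N)/T}$. So each of the events $\xi\ge y$ and $\xi\le-y$ has probability at most $e^{-y/T}$. As $\varphi$ is even and decreases away from zero,

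$$0<w_{ab}\le\psi(\epsilon_{ab}),\qquad\psi(s)=\int_0^\infty\frac{dy}{T}e^{-y/T}\varphi\big(\max\{|s|-y,0\}\big).\tag{10}$$

Direct integration gives $\int\psi=3/2$ and $\int|s|\psi=(\tfrac32+2\ln2)T$. A common shift of all levels leaves $r_a$ unchanged, so $\partial r_a/\partial\epsilon_a=\sum_bw_{ab}$. The exponential decay of $\psi$ allows us to pass to the infinite spectrum.

**The Fermi–Dirac scheme** (all $T$, $\gamma$, $\omega$). In Fourier space the Dyson–Mehta kernel [13] is a $2\times2$ matrix $\mathcal K(p)$. For $\beta=2$ it is the unit matrix if $|p|<1/2$ and zero otherwise. For $\beta=1$ it equals

$$\begin{pmatrix}1&p\\0&1\end{pmatrix}\ \text{ if }|p|<\tfrac12,\qquad\begin{pmatrix}0&0\\-1/p&0\end{pmatrix}\ \text{ if }|p|>\tfrac12 .$$

The form factor $K=1-B$ and the third cumulant of the level density are, for $t_1+t_2+t_3=0$,

$$B(\tau)=\tfrac12\int\!dp\,\mathrm{tr}\,\mathcal K(p)\mathcal K(p+\tau),\qquad C_3=1-\sum_iB(t_i)+\int\!dp\,\mathrm{tr}\,\mathcal K(p)\mathcal K(p+t_1)\mathcal K(p-t_3).\tag{11}$$

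Recall that $0\le K\le\min(1,2|\tau|)$. For $0\le\tau\le1$ one has $K_2=\tau$ and $K_1=2\tau-\tau\ln(1+2\tau)$. The function $C_3$ is bounded and vanishes when one argument does. It is Lipschitz because $\mathcal K$ has bounded variation. Hence $|C_3|\le C\min(1,|t_i|)$.

With $b$ and $c$ running over all levels, including $a$,

$$\Big\langle\sum_{b,c}e^{2\pi i(t_2\epsilon_{ba}+t_3\epsilon_{ca})}\Big\rangle=\delta(t_2)\delta(t_3)+\delta(t_1)K(t_2)+\delta(t_2)K(t_3)+\delta(t_3)K(t_1)+C_3.\tag{12}$$

For a function $h$ with transform $\hat h(\tau)=\int h(s)e^{2\pi i\tau s}ds$, this implies

$$\Big\|\sum_bh(\epsilon_{ba})-\int h\Big\|^2\le2\int|\tau||\hat h|^2+C\Big(\int|\hat h|\Big)^2.\tag{13}$$

By Eq. (7), the weight in Eq. (3) is

$$\frac{\tilde r_a-\tilde r_b}{\epsilon_{ab}}=\int_0^1dx\sum_c\chi\big(x\epsilon_a+(1-x)\epsilon_b-\epsilon_c\big).\tag{14}$$

The transforms of $L$ and $\chi$ are $e^{-2\pi\gamma|\tau|}$ and

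$$\Theta(\sigma)=\Big(\frac{2\pi^2T\sigma}{\sinh2\pi^2T\sigma}\Big)^2,\qquad\int\Theta=\chi(0)=\frac1{6T}.$$

We insert Eq. (14) in Eq. (3), temporarily including $b=a$, and apply Eq. (12) with $t_1=\tau+x\sigma$ and $t_3=-\sigma$. The term $\delta(t_2)\delta(t_3)$ gives the Drude conductance, and $\delta(t_3)$ gives $K(\tau)$. The terms $\delta(t_1)$ and $\delta(t_2)$ together give $2\int_{|\tau|}^\infty\Theta K\,d\sigma/\sigma$.

The extra term $b=a$ has weight $\tilde X_\beta+\chi(0)$, where $\tilde X_\beta=1-\int B\Theta$. All of it must be removed for $\beta=1$. For $\beta=2$ only $\chi(0)$ is removed, because the rest is the diagonal term of Eq. (3). The result is

$$\frac{\tilde g_\beta}{g_0}=1+2\int_0^\infty k_\beta(\tau)\,e^{-2\pi\gamma\tau}\cos(2\pi\omega\tau)\,d\tau,\tag{15}$$

$$\begin{aligned}k_\beta(\tau)&=K(\tau)-\delta_{\beta1}+2\int_0^\infty\! d\sigma\,\Theta(\sigma)\big[G(\tau,\sigma)-1+\delta_{\beta1}B(\sigma)\big],\\ G(\tau,\sigma)&=\frac1\sigma\Big[\theta(\sigma-\tau)K(\sigma)+\int_\tau^{\tau+\sigma}\!C_3(t,\sigma-t,-\sigma)\,dt\Big].\end{aligned}\tag{16}$$

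The square bracket in $k_\beta$ is bounded, so $k_\beta$ tends to its GCE value $K-\delta_{\beta1}$ as $T\to\infty$. At fixed $T>0$, $k_\beta$ is bounded and Lipschitz. Finally, $\tilde\Lambda_\beta$ is the average of $k_\beta$ with the weight $2\pi\gamma e^{-2\pi\gamma\tau}$.

**Continuous spectrum limit.** Given the levels outside an interval and their number inside it, the levels inside have a density proportional to $\prod|\epsilon_{ab}|^\beta$. The normalized product over distant levels is taken symmetrically [14].

Let $v_a$ be a shift-invariant function of the spectrum, smooth in $\epsilon_a$ between neighboring levels and with finite moments. We integrate by parts in $\epsilon_a$ with a smooth cutoff. The density vanishes at the neighboring levels, and the derivative of the cutoff averages to zero by translation invariance. Therefore

$$\Big\langle\frac{\partial v_a}{\partial\epsilon_a}\Big\rangle=-\beta\Big\langle v_a\sum_{b\ne a}\frac1{\epsilon_{ab}}\Big\rangle.\tag{17}$$

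Now replace $r_a$ by $r_a+v_a$ in Eq. (3), and put

$$q(s)=\frac{\pi\gamma L(s)}{s}=\frac1s-\frac{s}{s^2+\gamma^2},\qquad F_a=\sum_b\frac{\epsilon_{ab}}{\epsilon_{ab}^2+\gamma^2}.$$

Interchanging $a$ and $b$ and using Eq. (17), we find that $\Lambda_\beta$ changes by

$$\Big\langle\sum_{b\ne a}(v_a-v_b)q(\epsilon_{ab})\Big\rangle+\delta_{\beta2}\Big\langle\frac{\partial v_a}{\partial\epsilon_a}\Big\rangle=\Big(\delta_{\beta2}-\frac2\beta\Big)\Big\langle\frac{\partial v_a}{\partial\epsilon_a}\Big\rangle-2\langle v_aF_a\rangle.\tag{18}$$

Equation (13), with $|\hat h|=\pi e^{-2\pi\gamma|\tau|}$, gives $\|F_a\|\le C/\gamma$.

Choose $v_a=r_a(T)-\tilde r_a(T')$, with an auxiliary temperature $T'$. For large $\gamma$, Eq. (18) gives

$$\Lambda_\beta=k_\beta(0;T')+(\delta_{\beta2}-2/\beta)\,[X_\beta(T)-\tilde X_\beta(T')]+O(1/\gamma).$$

The constant term cannot depend on $T'$. We evaluate it at $T'\to\infty$, where $k_\beta(0)\to-\delta_{\beta1}$ and $\tilde X_\beta\to1$. This yields the sum rule [15]

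$$\frac{g_1}{g_0}=1+\frac{1-2X_1(T)}{\pi\gamma}+O(\gamma^{-2}),\qquad\frac{g_2}{g_0}=1+O(\gamma^{-2}).\tag{19}$$

Thus $D(\infty,T)=2X_1-1$. The usual weak localization result [3] corresponds to $X_1=1$. In the CE the correction has the opposite sign whenever $X_1<1/2$.

The orthogonal pair correlation function obeys $R_2(s)\le\pi^2|s|/6$ [16]. Equation (10) then bounds $X_1$ from above. Equation (8) and $\tilde X_1\ge1-1/6T$ bound it from below:

$$1-\frac{2}{3T}\le X_1(T)\le\frac{\pi^2}{6}\Big(\frac32+2\ln2\Big)T<4.75\,T.\tag{20}$$

At large $\gamma$ the MC is therefore negative for $T\le0.1$ and positive for $T>4/3$.

In the opposite limit $\gamma\to0$, the interlevel terms drop out of $\Lambda_\beta$ by dominated convergence. Then $D(0,T)=X_2(T)$, which is positive at every $T>0$.

**High temperatures** (all $\gamma$). We have $G=(2/\beta)\theta(\sigma-\tau)+O(\sigma)$ uniformly in $\tau$, and $\int|\sigma|\Theta=O(T^{-2})$. Equation (16) therefore gives, up to $O(T^{-2})$,

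$$\tilde\Lambda_1-\Lambda_1^{GCE}=\frac1{3T}-2W,\qquad\tilde\Lambda_2-\Lambda_2^{GCE}=-W,\qquad W=2\int_0^\infty\Theta(\sigma)e^{-2\pi\gamma\sigma}d\sigma.\tag{21}$$

To carry this over to the Gibbs ensemble we must sharpen Eq. (8). Let $S_a(\mu)=-\ln\max_NP(N)$ for the system without level $a$. Then $T\partial_\mu S_a=\bar N_a-N_a^*$, so that

$$u_a=T\int d\mu\,\varphi'(\mu-\epsilon_a)S_a(\mu).\tag{22}$$

Let $V(\mu)=T\sum_c\varphi(\epsilon_c-\mu)$ be the grand-canonical variance of $N$. Deleting a level changes it by at most $1/4$. Put $U=1+|V-T|$ and $\eta=T^{-1}\ln T$, with $T\ge2$. For $V\ge1$ one has $\max P=(2\pi V)^{-1/2}[1+O(1/V)]$ [17]. For any $V$, Chebyshev's inequality gives $0\le S_a\le C\ln(2+V)$. Using the first estimate for $V\ge T/2$ and the second otherwise, we get

$$\big|S_a(\mu)-\tfrac12\ln2\pi T\big|\le C\eta\,U(\mu).\tag{23}$$

The constant drops out of Eq. (22). Define $U_a=\int\varphi(\mu-\epsilon_a)U(\mu)d\mu$. Equation (13), applied to $V$, gives $\|U_a\|\le C$. Since $|\varphi'|\le\varphi/T$ and $|\varphi''|\le C\varphi/T^2$,

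$$|u_a|\le C\eta U_a,\qquad|\partial u_a/\partial\epsilon_a|\le C\eta U_a/T.$$

We next compare $u_a$ with $u_b$. The function $S_a$ turns into $S_b$ when one level is moved from $\epsilon_b$ to $\epsilon_a$. Along the way $\partial S/\partial\epsilon=[n(N^*)-f(\epsilon-\mu)]/T$, where $n$ is the occupation of the moving level.

By Eq. (5), $|n(N^*)-f|\le\ell/4T$, where $\ell=\mu_{N^*+1}-\mu_{N^*}$. Across this interval the mode is constant, so $\bar N$ changes by at most 2. Also $\partial_\mu\bar N=V/T$ and $|\partial_\mu V|\le V/T$. Hence $V(1-e^{-\ell/T})\le2$, with $V$ the variance of the system at hand, and $|n(N^*)-f|\le C/(1+V)\le CU/T$. We conclude that $|S_a-S_b|\le C|\epsilon_{ab}|U/T^2$.

Now write, with $\varphi'_a=\varphi'(\mu-\epsilon_a)$,

$$u_a-u_b=T\!\int(\varphi_a'-\varphi_b')S_a\,d\mu+T\!\int\varphi_b'(S_a-S_b)\,d\mu .$$

For $|\epsilon_{ab}|\le T$ the preceding bounds give

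$$|u_a-u_b|\le C\,\frac{\eta}{T}\,|\epsilon_{ab}|\,(U_a+U_b).\tag{24}$$

For $|\epsilon_{ab}|>T$ the same inequality follows from $|u_a|\le C\eta U_a$.

We use both sides of Eq. (18) with $v=u$. By Eq. (13), $\|\sum_b\gamma^2/(\epsilon_{ab}^2+\gamma^2)\|\le C(1+\gamma)$. The left side is thus at most $C\eta(1+\gamma)/T$ in magnitude, by Eq. (24) and the Cauchy–Schwarz inequality. The right side is at most $C\eta(1/T+1/\gamma)$. Taking the first bound for $\gamma<\sqrt T$ and the second otherwise,

$$\sup_{\gamma>0}|\Lambda_\beta-\tilde\Lambda_\beta|\le C\,T^{-3/2}\ln T.\tag{25}$$

Equation (21) therefore holds in the Gibbs ensemble with this error, and uniformly in $\gamma$,

$$D=D^{GCE}(\gamma)-\frac1{3T}+W+O(T^{-3/2}\ln T).\tag{26}$$

The canonical correction goes from $-1/6T$ at $\gamma\ll T$ to $-1/3T$ at $\gamma\gg T$.

Here $D^{GCE}$ is an average of $K_2+B_1$. This function is at least 1 for $\tau>1$. For $\tau\le1$ it equals $1-\tau+\tau\ln(1+2\tau)\ge(1+\tau^2)/(1+\tau)>0.8$. Above a temperature of order $\Delta$, independent of $\gamma$, the MC is thus positive.

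**Low temperatures** (all $\gamma$). We start from $T=0$, where $r_a-r_b$ counts the spacings between $a$ and $b$. Write $q(s)=\int_s^\infty(\ell-s)q''(\ell)d\ell$, and let $\nu$ be the number of levels in an interval of length $\ell$. A pair at distance $s$ lies in such an interval for a range $\ell-s$ of its positions, and $\sum_{1\le i<j\le\nu}(j-i)=(\nu^3-\nu)/6$. Hence

$$\pi\gamma\frac{g_\beta}{g_0}=\frac13\int_0^\infty q''(\ell)\,\mathbb E_\beta[\nu^3-\nu]\,d\ell,\qquad q''(\ell)=\frac{2\gamma^2(6\ell^4+3\gamma^2\ell^2+\gamma^4)}{\ell^3(\ell^2+\gamma^2)^3}>0.\tag{27}$$

By the Dyson–Gunson theorem [18], alternate levels of the union of two independent circular orthogonal spectra form a circular unitary spectrum. The unitary count is therefore $(\nu+\nu')/2$, rounded up or down with equal probability, where $\nu$ and $\nu'$ are independent orthogonal counts. Since $\nu^3-\nu$ is strictly convex on the non-negative integers, its mean is smaller for $\beta=2$. Thus $D(\gamma,0)<0$ for every $\gamma$. As $D(\infty,0)=-1$ by Eq. (19), it stays away from zero on $\gamma\ge\delta$ for any $\delta>0$.

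Next take $v_a=r_a(T)-r_a(0)$. It vanishes when all other levels are moved to $\pm\infty$ without crossing $a$. Equation (10) then gives $|v_a|\le\sum_{b\ne a}\int_{|\epsilon_{ab}|}^\infty\psi$. So $\|v_a\|$ and $X_\beta$ vanish as $T\to0$. By Eq. (18), $D(\gamma,T)\to D(\gamma,0)$ uniformly on $\gamma\ge\delta$.

It remains to treat small $\gamma$. Exchange the positions of $a$ and $b$ along a straight path with parameter $x$. Then

$$\frac{r_a-r_b}{\epsilon_{ab}}=\int_0^1dx\Big[2w_{ab}+\sum_{c\ne a,b}w_{ac}\Big],\tag{28}$$

where the separation of the pair along the path is $(2x-1)\epsilon_{ab}$.

At fixed $\epsilon_{ab}=s$ the density of the other levels is bounded [19]. By Eq. (10) they contribute $O(1)$ to the mean of Eq. (28). For the same reason, $\sum_{c\ne a,b}e^{-|\epsilon_{cb}|/T}$ has mean $O(T)$. When this sum is small, the two partition functions $Z^{(a)}_N$ with level $b$ just empty and just filled are dominated by their ground states. Then $\xi/T\to0$ in probability in Eq. (9), and $w_{ab}$ can be replaced by $\varphi$, with $\psi$ as a dominating function.

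The conditional mean of Eq. (28) is thus $[1+o(1)]\tanh(s/2T)/s+O(1)$, uniformly in $s$. The leading term is the two-level result familiar from small particles [20].

At small $s$, $R_2\simeq\pi^2|s|/6$ for $\beta=1$ and $R_2\simeq\pi^2s^2/3$ for $\beta=2$. As $\gamma$ and $T$ tend to zero in any ratio, we obtain

$$X_2\simeq\frac{\pi^4}{9}T^2,\qquad\frac{g_1}{g_0}\simeq A=\frac{\pi^2}{6}\int ds\,\tanh\frac{|s|}{2T}\,L(s),\qquad\frac{g_2}{g_0}=\frac{X_2}{\pi\gamma}+o(A).\tag{29}$$

The neglected terms, including all interlevel absorption for $\beta=2$, are $o(A)+O(\gamma\ln(1/\gamma))=o(A)$.

The function $A$ increases with $\gamma/T$, from $(\pi\gamma/6T)\ln(T/\gamma)$ to $\pi^2/6$. The two conductances therefore cross where $\gamma^2\ln(T/\gamma)\simeq2\pi^2T^3/3$. Restoring $\Delta$,

$$\gamma_c=2\pi\left[\frac{T^3}{3\Delta\ln(\Delta/T)}\right]^{1/2}.\tag{30}$$

Together with the result for $\gamma\ge\delta$, this fixes the sign at all rates. As $T\to0$, the MC is positive for $\gamma<[1-o(1)]\gamma_c$ and negative for $\gamma>[1+o(1)]\gamma_c$.

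In the FD scheme $\varphi$ is replaced by $\chi$, whose second moment is twice as large. Hence $\tilde X_2/X_2\to2$. For $\gamma\ll\gamma_c$ that scheme doubles the unitary conductance, whereas Ref. [2] estimated its error at no more than 15%.

To conclude, the following holds for Eq. (1) with exact canonical occupations in the random matrix regime.

1. At every $\gamma$ the MC is negative at low enough $T$ and positive at high enough $T$.
2. For $\gamma\to\infty$ its amplitude is $g_0(2X_1-1)\Delta/\pi\gamma$. The CE and GCE differ at first order in $\Delta/\gamma$, and the sign changes between $T=0.1\Delta$ and $4\Delta/3$.
3. For $T\ll\Delta$, raising $\gamma$ turns the MC from positive to negative at the rate (30). This order is opposite to the one found in Ref. [2], where the levels are also broadened [21].
4. For $T\gg\Delta$ the MC is positive at all $\gamma$ and is given by Eq. (26).
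5. The FD scheme is solved by Eqs. (15) and (16). It is accurate at high $T$, by Eq. (25), but not at low $T$.

We have not proved that the boundary between the two signs is a single curve at $T\sim\Delta$. Intermediate fluxes and temperatures near the Thouless energy are not treated.
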